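# Global weak solutions and weak–strong uniqueness for the Qian–Wang–Sheng moving contact line model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Cahn–Hilliard system with the generalized Navier and relaxation boundary conditions of Qian, Wang and Sheng. Global solutions have been known only after a surface diffusion term is added to the boundary condition. We prove that the model without this term has global weak solutions for all finite-energy data in two and three dimensions. The result covers the quartic potential with equal densities, and the logarithmic and double-obstacle potentials with arbitrary densities. We also justify the limit of vanishing surface diffusion and prove weak–strong uniqueness.

## 1. Introduction

Let $d\in\{2,3\}$, and let $\Omega$ be a bounded smooth domain in $\mathbb R^d$ or the channel $\mathbb T^{d-1}\times(-1,1)$. Let $\Gamma=\partial\Omega$, with outer normal $n$. In $\Omega$ we consider the model of Abels, Garcke and Grün [2]:

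$$
\begin{aligned}
&\partial_t(\rho u)+\operatorname{div}(u\otimes M)-\operatorname{div}(2\nu(\phi)Du)+\nabla p=\mu\nabla\phi,\qquad \operatorname{div}u=0,\\
&\partial_t\phi+u\cdot\nabla\phi=\operatorname{div}(m(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi).
\end{aligned}\tag{1.1}
$$

Here $Du$ is the symmetric gradient, and

$$\rho=\tfrac12(\rho_1+\rho_2)+\alpha\phi,\qquad \alpha=\tfrac12(\rho_2-\rho_1),\qquad M=\rho u-\alpha m(\phi)\nabla\mu .$$

With $\psi=\phi|_\Gamma$, the boundary conditions are

$$
\begin{aligned}
&u\cdot n=\partial_n\mu=0,\qquad (2\nu(\phi)Du\,n)_{\rm tan}+\gamma(\psi)u=L\nabla_\Gamma\psi,\\
&\partial_t\psi+u\cdot\nabla_\Gamma\psi=-\ell(\psi)L,\qquad L=\partial_n\phi+G'(\psi)-\delta\Delta_\Gamma\psi .
\end{aligned}\tag{1.2}
$$

The contact line model of Qian, Wang and Sheng [14] is the case $\delta=0$. The term $L\nabla_\Gamma\psi$ is the *uncompensated Young stress*.

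For $\delta=0$, the energy law controls $L$ in $L^2$ but $\psi$ only in $H^{1/2}(\Gamma)$, which is not enough to define the Young stress. Even with an $H^1(\Gamma)$ bound, approximations of this stress are products of two weakly convergent sequences.

### Previous results

* For $\delta>0$, Gal, Grasselli and Miranville [7] constructed global energy solutions for equal densities. Gal, Grasselli and Wu [8] constructed global weak solutions for different densities. Recent work on related bulk–surface models, such as [9, 15], also keeps a surface Dirichlet energy.
* For $\delta=0$ without flow, Chen, Wang and Xu [4] proved global existence.
* For $\delta=0$ with flow, Ding, Li, Lin and Yan [6] proved local-in-time strong well-posedness in a two-dimensional channel, for equal densities and the quartic potential.
* For the Allen–Cahn analogue with $\delta=0$, Li, Yan and Yin [11] obtained local solutions and small global solutions in a channel. They note that their large-data global bounds depend on $\delta$, which prevents passage to the limit $\delta\to0$.

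To my knowledge, global existence for (1.1)–(1.2) with $\delta=0$ and general data was open, even in two dimensions with equal densities.

### Results and method

We prove global existence for $\delta=0$ (Theorem 1), convergence as $\delta\to0$ (Theorem 2), and weak–strong uniqueness (Theorem 3).

The starting point is an idea of Colli, Fukao and Scarpa [5], who treated a forward–backward boundary condition without flow. When surface diffusion vanishes, the bulk energy supplies the missing control on the boundary. The limiting boundary law is then identified as a subdifferential inequality, by testing the bulk and boundary equations together.

In [5] this control comes from the trace theorem and gives $H^{1/2}(\Gamma)$. We gain another half derivative from the bulk stress tensor, through a Rellich–Pohozaev identity (compare [10] for harmonic functions). The estimate is uniform in $\delta$ and needs no bound on $F'(\phi)$. The same identity expresses the Young stress through bulk quantities, which allows us to pass to the limit.

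Our time discretization is modelled on [1, 8]. Variational formulations of singular dynamic boundary conditions go back to [13]. Theorem 3 uses the relative energy method; see [3] for weak–strong uniqueness under no-slip conditions.

## 2. Statements

### Assumptions

The functions $\nu,m,\ell,\gamma$ are bounded and continuous on $\mathbb R$, with $\nu,m,\ell\ge c>0$ and $\gamma\ge0$. We write $F=B+P$, and assume that $P,G\in C^2(\mathbb R)$ with $|P''|,|G''|\le\kappa$ for some $\kappa>0$. One of the following holds.

* **(S)** $B$ is convex and continuous on $I=[-1,1]$, equals $+\infty$ elsewhere, and satisfies $B\ge B(0)=0$. The densities $\rho_1,\rho_2>0$ are arbitrary.
* **(Q)** $B(s)=s^4/4$ on $I=\mathbb R$, and $\rho_1=\rho_2>0$.

In case (S), only the values of these functions on $[-1,1]$ matter.

### Notation

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and add a subscript $\Gamma$ for $L^2(\Gamma)$. A bar denotes the mean over $\Omega$. Let
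$$\mathcal W=\{w\in C^1(\overline\Omega)^d:\ \operatorname{div}w=0,\ w\cdot n=0\},$$
and let $L^2_\sigma$ be its closure in $L^2$.

Set $V_0=H^1(\Omega)$, and $V_\delta=\{z\in H^1(\Omega):z|_\Gamma\in H^1(\Gamma)\}$ for $\delta>0$. Let $K_\delta=\{z\in V_\delta:z\in I\text{ a.e.}\}$. By extension, truncation and mollification, $K_1$ is dense in $K_0$. Define

$$
\mathcal D_\delta(y,z)=(\nabla y,\nabla z)+\delta(\nabla_\Gamma y,\nabla_\Gamma z)_\Gamma,\qquad \Phi_\delta(z)=\tfrac12\mathcal D_\delta(z,z)+\int_\Omega B(z),
$$
$$
\mathcal F_\delta(\phi)=\Phi_\delta(\phi)+\int_\Omega P(\phi)+\int_\Gamma G(\psi),\qquad E_\delta(u,\phi)=\tfrac12\int_\Omega\rho|u|^2+\mathcal F_\delta(\phi).
$$

The trace inequality $\|z\|_\Gamma^2\le C\|z\|\|z\|_{H^1}$ gives, for $\phi\in K_\delta$ and uniformly in $\delta$,

$$E_\delta(u,\phi)\ge c\big(\|u\|^2+\|\phi\|_{H^1}^2+\Phi_\delta(\phi)\big)-C.\tag{2.1}$$

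For a pair $\mathbf f=(f,g)$ of functions on $\Omega$ and $\Gamma$, put

$$\langle\mathbf f,z\rangle=\int_\Omega fz+\int_\Gamma gz,\qquad \langle\mathbf f,w\cdot\nabla\phi\rangle=\int_\Omega f\,w\cdot\nabla\phi+\int_\Gamma g\,w\cdot\nabla_\Gamma\psi .$$

We write $\mathbf f\in A_\delta\phi$ if $\phi\in K_\delta$ and

$$\langle\mathbf f,z-\phi\rangle\le\mathcal D_\delta(\phi,z-\phi)+\int_\Omega\big(B(z)-B(\phi)\big)\qquad\text{for all }z\in K_\delta.\tag{2.2}$$

Finally, with $\boldsymbol\mu=(\mu,L)$, let

$$a_\phi(u,w)=\int_\Omega2\nu(\phi)Du:Dw+\int_\Gamma\gamma(\psi)u\cdot w,\qquad b_\phi(\boldsymbol\mu,\boldsymbol\mu')=\int_\Omega m(\phi)\nabla\mu\cdot\nabla\mu'+\int_\Gamma\ell(\psi)LL'.$$

### Weak solutions

Let $\delta\in[0,1]$. The data are *admissible* if $u_0\in L^2_\sigma$, $\phi_0\in K_\delta$ and $\overline{\phi_0}\in\operatorname{int}I$. A *global weak solution* satisfies, for every $T>0$,

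$$
\begin{gathered}
u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1),\qquad \phi\in L^\infty(0,T;V_\delta)\cap H^1(0,T;(H^1)^*),\\
\psi\in L^2(0,T;H^1(\Gamma))\cap W^{1,1}(0,T;L^1(\Gamma)),\qquad \boldsymbol\mu\in L^2(0,T;H^1(\Omega)\times L^2(\Gamma)),
\end{gathered}
$$

together with $\phi(0)=\phi_0$ and the following conditions.

**(W1)** For $w\in\mathcal W$ and a.e. $t$,
$$((\rho u)(t),w)-(\rho(\phi_0)u_0,w)=\int_0^t\big[(u,(M\cdot\nabla)w)-a_\phi(u,w)+\langle\boldsymbol\mu,w\cdot\nabla\phi\rangle\big].$$

**(W2)** $\frac{d}{dt}(\phi,z)=(\phi u-m(\phi)\nabla\mu,\nabla z)$ for all $z\in H^1(\Omega)$.

**(W3)** $\partial_t\psi+u\cdot\nabla_\Gamma\psi=-\ell(\psi)L$ a.e. on $(0,\infty)\times\Gamma$.

**(W4)** $(\mu-P'(\phi),\,L-G'(\psi))\in A_\delta\phi$ for a.e. $t$.

**(W5)** For $s=0$ and a.e. $s>0$, and for a.e. $t>s$,
$$E_\delta(u,\phi)(t)+\int_s^t\big[a_\phi(u,u)+b_\phi(\boldsymbol\mu,\boldsymbol\mu)\big]\le E_\delta(u,\phi)(s),$$
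where the right side is $E_\delta(u_0,\phi_0)$ if $s=0$.

In particular, the Young stress in (W1) is an integrable function, and no defect measure appears.

**Theorem 1 (existence).** *For every $\delta\in[0,1]$ and all admissible data there is a global weak solution. If $\delta=0$, every weak solution has the following properties.*

*(a) There are $\xi\in L^2(0,T;L^1(\Omega))$, with $\xi\in\partial B(\phi)$ a.e., and a bounded function $\eta$ such that*
$$\mu=-\Delta\phi+\xi+P'(\phi),\qquad L=\partial_n\phi+G'(\psi)+\eta.$$
*Precisely, for a.e. $t$,*
$$\langle\boldsymbol\mu,z\rangle=(\nabla\phi,\nabla z)+\big\langle(\xi+P'(\phi),\,\eta+G'(\psi)),z\big\rangle\tag{2.3}$$
*for all $z\in H^1\cap L^\infty$ in case (S), and for all $z\in H^1$ in case (Q).*

*(b) In case (Q), $\eta=0$. In case (S), $\eta=0$ on $\{|\psi|<1\}$, and $0\le\pm\eta\le\mp G'(\pm1)$ a.e. on $\{\psi=\pm1\}$. Hence $\eta=0$ whenever $G'(-1)\le0\le G'(1)$.*

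*(c) In case (Q), and in case (S) if $B'\in L^5(-1,1)$, we have $\xi,\Delta\phi\in L^2(0,T;L^2)$ and $\phi\in L^2(0,T;H^{3/2}(\Omega))$.*

Part (c) includes the logarithmic and double-obstacle potentials. The usual wall energies $c\sin(\pi s/2)$ and $c(3s-s^3)$ satisfy $G'(\pm1)=0$, so for them (1.2) holds with no extra term. For other $G$, the function $\eta$ is the reaction to the constraint $|\psi|\le1$.

**Theorem 2 (vanishing surface diffusion).** *Let $(u_j,\phi_j,\boldsymbol\mu_j)$ be any weak solutions with parameters $\delta_j\to0$. Suppose that their data converge in $L^2\times H^1$ to admissible data $(u_0,\phi_0)$, and that $\delta_j\|\nabla_\Gamma\phi_j(0)\|_\Gamma^2\to0$. Then a subsequence converges to a weak solution with $\delta=0$ and data $(u_0,\phi_0)$. For every $T$, the convergence of $(u_j,\phi_j)$ is strong in $L^2(0,T;L^2\times H^1)$, and that of $(\psi_j,\mu_j,L_j)$ is weak in $L^2(0,T;H^1(\Gamma)\times H^1(\Omega)\times L^2(\Gamma))$.*

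A *strong solution* on $[0,T]$ satisfies (1.1)–(1.2) with $\delta=0$ almost everywhere, and

$$\tilde u\in H^1(0,T;H^1)\cap L^2(0,T;H^3),\quad \tilde\phi\in H^1(0,T;H^2)\cap L^\infty(0,T;H^3),\quad \tilde\mu\in L^\infty(0,T;H^3).$$

In case (S) we also require $|\tilde\phi|\le1-\varepsilon_0$ for some $\varepsilon_0>0$.

**Theorem 3 (weak–strong uniqueness).** *Assume also that $\nu,m,\ell,\gamma$ are Lipschitz, $P,G\in C^3(\mathbb R)$ and $B\in C^3(\operatorname{int}I)$. Let $(u,\phi,\boldsymbol\mu)$ be a weak solution with $\delta=0$. Let $(\tilde u,\tilde\phi,\tilde{\boldsymbol\mu})$ be a strong solution such that $\tilde\phi(0)$ and $\phi_0$ have the same mean. Then, for a.e. $t\in(0,T)$,*
$$\|(u-\tilde u)(t)\|^2+\|(\phi-\tilde\phi)(t)\|_{H^1}^2\le C\big(\|u_0-\tilde u(0)\|^2+\|\phi_0-\tilde\phi(0)\|_{H^1}^2\big).$$
*The constant depends on the structural data, $T$, $\varepsilon_0$ and the norms of the two solutions.*

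The local solutions of [6] are strong in this sense. They are therefore unique among weak solutions, and they extend to global weak solutions. We do not claim uniqueness or smoothness of general weak solutions.

## 3. The bulk controls the boundary

Throughout this section, $\delta\in[0,1]$ and $\mathbf f=(f,g)\in A_\delta\phi$, with $f\in H^1(\Omega)$ and $g\in L^2(\Gamma)$.

**Lemma 4.** *We have $\psi\in H^1(\Gamma)$ and*
$$\|\nabla_\Gamma\psi\|_\Gamma^2\le\|g\|_\Gamma^2+C\big(\Phi_0(\phi)+\|f\|^2\big),\tag{3.1}$$
*where $C$ depends only on $\Omega$. Moreover, for every $w\in\mathcal W$,*
$$\langle\mathbf f,w\cdot\nabla\phi\rangle=\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla w+\delta\int_\Gamma\Big(\nabla_\Gamma\psi\otimes\nabla_\Gamma\psi:\nabla_\Gamma w-\tfrac12|\nabla_\Gamma\psi|^2\operatorname{div}_\Gamma w\Big).\tag{3.2}$$

**Proof.** *Step 1: approximation.* Let $B_\lambda$ be the Moreau–Yosida approximation of $B$. Then $0\le B_\lambda\uparrow B$ as $\lambda\downarrow0$. The derivative $\beta_\lambda=B_\lambda'$ is Lipschitz and nondecreasing, with $\beta_\lambda(0)=0$. Also $|\beta_\lambda|\le|\beta^\circ|$, where $\beta^\circ$ is the minimal section of $\partial B$.

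Choose smooth $g_\lambda\to g$ in $L^2(\Gamma)$, and let $\phi_\lambda$ minimize over $V_\delta$ the functional
$$\mathcal J_\lambda(z)=\tfrac12\mathcal D_\delta(z,z)+\tfrac12\|z-\phi\|^2+\int_\Omega B_\lambda(z)-\langle(f,g_\lambda),z\rangle .$$
By (2.2), $\phi$ is the unique minimizer of the corresponding functional $\mathcal J$ built from $B$ and $g$.

Since $\mathcal J_\lambda(\phi_\lambda)\le\mathcal J_\lambda(\phi)\to\mathcal J(\phi)$, the family $\phi_\lambda$ is bounded in $V_\delta$. By monotonicity in $\lambda$, a weak limit $\phi_*$ along any sequence satisfies $\mathcal J(\phi_*)\le\liminf\mathcal J_\lambda(\phi_\lambda)$. Hence $\phi_*=\phi$ and the minimal values converge. Each lower semicontinuous term must then converge separately. With $f_\lambda=f+\phi-\phi_\lambda$, we obtain

$$\phi_\lambda\to\phi\ \text{ in }V_\delta,\qquad \int_\Omega B_\lambda(\phi_\lambda)\to\int_\Omega B(\phi),\qquad f_\lambda\to f\ \text{ in }H^1.\tag{3.3}$$

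Write $y=\phi_\lambda$. It solves
$$-\Delta y+\beta_\lambda(y)=f_\lambda\ \text{ in }\Omega,\qquad \partial_ny-\delta\Delta_\Gamma y=g_\lambda\ \text{ on }\Gamma.\tag{3.4}$$
Since $\Delta y\in H^1$ and $g_\lambda$ is smooth, linear elliptic regularity gives $y\in H^3(\Omega)$. For $\delta>0$, see the appendix of [12]. Put
$$N_\lambda=\|\nabla y\|^2+\int_\Omega B_\lambda(y)+\|f_\lambda\|^2.$$

*Step 2: the normal derivative.* We claim that
$$\|\partial_ny\|_\Gamma^2\le\|g_\lambda\|_\Gamma^2+CN_\lambda.\tag{3.5}$$
Let $Z$ be a smooth vector field on $\overline\Omega$ that is tangent to $\Gamma$, regarded as a derivation. Then $\int_\Omega Zz=-\int_\Omega z\operatorname{div}Z$. Multiplying the bulk equation by $Z^2y$ gives
$$(\partial_ny,Z^2y)_\Gamma=(\nabla y,\nabla Z^2y)+(\beta_\lambda(y),Z^2y)-(f_\lambda,Z^2y).$$
We estimate the three terms on the right.

* Commuting $\nabla$ with $Z$ and integrating by parts once, the first is at most $-\|\nabla Zy\|^2+C\|\nabla y\|\|\nabla Zy\|$.
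* By convexity, $\beta_\lambda(y)Z^2y\le Z^2B_\lambda(y)$. After two integrations by parts, the second is at most $C\int_\Omega B_\lambda(y)$.
* The third is at most $C\|f_\lambda\|\|\nabla Zy\|$.

Thus $(\partial_ny,Z^2y)_\Gamma\le CN_\lambda$.

Let $Z_1,\dots,Z_d$ be smooth extensions of the tangential projections of the coordinate vectors. On $\Gamma$ we have $\sum_iZ_i^2=\Delta_\Gamma$, so $(\partial_ny,\Delta_\Gamma y)_\Gamma\le CN_\lambda$. Multiplying the boundary equation in (3.4) by $\partial_ny$ now gives (3.5).

*Step 3: the stress tensor.* The tensor
$$\mathsf T=\big(\tfrac12|\nabla y|^2+B_\lambda(y)\big)\mathrm{Id}-\nabla y\otimes\nabla y$$
satisfies $\operatorname{div}\mathsf T=f_\lambda\nabla y$. Hence, for $X\in C^1(\overline\Omega)^d$,
$$\int_\Gamma\mathsf Tn\cdot X=\int_\Omega\mathsf T:\nabla X+(f_\lambda,X\cdot\nabla y).\tag{3.6}$$
Choose a fixed $X$ with $X=n$ on $\Gamma$. The boundary integrand is then
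$$\tfrac12|\nabla_\Gamma y|^2-\tfrac12|\partial_ny|^2+B_\lambda(y).$$
Since $B_\lambda\ge0$, we obtain $\|\nabla_\Gamma y\|_\Gamma^2\le\|\partial_ny\|_\Gamma^2+CN_\lambda$. Together with (3.5) and (3.3), this proves (3.1). It also shows that $\nabla_\Gamma\phi_\lambda\rightharpoonup\nabla_\Gamma\psi$ in $L^2(\Gamma)$.

For $X=w\in\mathcal W$, identity (3.6) reads
$$(f_\lambda,w\cdot\nabla y)+(\partial_ny,w\cdot\nabla_\Gamma y)_\Gamma=\int_\Omega\nabla y\otimes\nabla y:\nabla w.$$
Insert $\partial_ny=g_\lambda+\delta\Delta_\Gamma y$ and integrate by parts on $\Gamma$. This gives (3.2) for $(y,f_\lambda,g_\lambda)$. We pass to the limit using (3.3) and the strong convergence of $g_\lambda$. ∎

**Lemma 5.** *Let $\delta=0$ and assume (S). There are $\xi\in L^1(\Omega)$, with $\xi\in\partial B(\phi)$ a.e., and $\eta\in L^2(\Gamma)$ such that*
$$(\nabla\phi,\nabla z)+\langle(\xi,\eta),z\rangle=\langle\mathbf f,z\rangle\qquad\text{for all }z\in H^1\cap L^\infty.\tag{3.7}$$
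*They satisfy $\|\xi\|_{L^1}\le\|f\|_{L^1}+\|g\|_{L^1(\Gamma)}$ and*
$$\eta=0\ \text{ on }\{|\psi|<1\},\qquad 0\le\pm\eta\le\pm g\ \text{ on }\{\psi=\pm1\}.$$
*If $B'\in L^5(-1,1)$, then $\|\xi\|\le C(1+\|f\|_{H^1})$.*

**Proof.** *The bulk term.* Let $\xi_\lambda=\beta_\lambda(\phi_\lambda)$. Testing (3.4) with monotone approximations of $\operatorname{sign}\phi_\lambda$ gives $\|\xi_\lambda\|_{L^1}\le\|f_\lambda\|_{L^1}+\|g_\lambda\|_{L^1(\Gamma)}$. Testing with $\chi^2\xi_\lambda$, where $\chi\in C_c^\infty(\Omega)$, gives
$$\|\chi\xi_\lambda\|^2\le(f_\lambda,\chi^2\xi_\lambda)+\int_\Omega B_\lambda(\phi_\lambda)\Delta(\chi^2).$$
Hence $\xi_\lambda\rightharpoonup\xi:=f+\Delta\phi$ in $L^2_{\rm loc}$, and $\xi$ obeys the $L^1$ bound. Maximal monotonicity gives $\xi\in\partial B(\phi)$. Since $\phi\in H^2_{\rm loc}$,
$$\nabla\phi=0\quad\text{and}\quad\xi=f\qquad\text{a.e. on each level set of }\phi.\tag{3.8}$$

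*The boundary term.* Put $R(z)=\langle\mathbf f,z\rangle-(\nabla\phi,\nabla z)-\int_\Omega\xi z$. Let $z\in C^1(\overline\Omega)$, and let $\theta\in C^1(\mathbb R)$ have $\theta$ and $\theta'$ bounded. By (3.3) and (3.4),
$$R(\theta(\phi)z)=\lim_{\lambda\to0}\int_\Omega\big(\xi_\lambda\theta(\phi_\lambda)-\xi\theta(\phi)\big)z.\tag{3.9}$$
The contribution of any compact subset of $\Omega$ to this limit is zero. If $\theta$ has compact support in $(-1,1)$, the integrand is uniformly bounded, and so $R(\theta(\phi)z)=0$.

For small $\varepsilon$, let $\theta_\varepsilon$ be smooth and nondecreasing, equal to $0$ below $1-2\varepsilon$ and to $1$ above $1-\varepsilon$. By the preceding observation, $R_\pm(z):=R(\theta_\varepsilon(\pm\phi)z)$ is independent of $\varepsilon$, and $R=R_++R_-$.

Let $z\ge0$. Since $\xi_\lambda\theta_\varepsilon(\phi_\lambda)\ge0$ and $\xi\in L^1$, (3.9) gives $R_+(z)\ge0$. For an upper bound, discard the nonpositive term $-\int_\Omega\theta_\varepsilon'(\phi)|\nabla\phi|^2z$ in the definition of $R_+(z)$ and let $\varepsilon\to0$. By (3.8),
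$$0\le R_+(z)\le\int_{\{\psi=1\}}gz+\int_{\{\phi=1\}}\big((f-\xi)z-\nabla\phi\cdot\nabla z\big)=\int_{\{\psi=1\}}gz .$$
Thus $R_+$ is a measure on $\Gamma$ whose density lies between $0$ and $g\mathbf 1_{\{\psi=1\}}$. The functional $R_-$ is treated symmetrically. Let $\eta$ be the sum of the two densities. Then (3.7) holds for $z\in C^1(\overline\Omega)$, and it extends to $H^1\cap L^\infty$ by bounded approximation.

*The $L^2$ bound.* Let $-\Delta\omega=1$ with $\omega|_\Gamma=0$. By Hopf's lemma, $\omega\ge c\operatorname{dist}(\cdot,\Gamma)$.

If $B'\in L^5$, the functions $\Theta_\lambda(s)=\int_0^s\beta_\lambda^5$ are uniformly bounded on $[-1,1]$. Green's formula therefore gives $|(\nabla\omega,\nabla\Theta_\lambda(\phi))|\le C$. Take $z=\omega\beta_\lambda(\phi)^5$ in (3.7), and use $\xi\beta_\lambda(\phi)^5\ge\beta_\lambda(\phi)^6$ and Young's inequality. This yields
$$\int_\Omega\omega\,\beta_\lambda(\phi)^6\le C(1+\|f\|_{L^6}^6).$$
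Since $\omega^{-1/2}\in L^1$, Hölder's inequality and Fatou's lemma give $\|\beta^\circ(\phi)\|\le C(1+\|f\|_{L^6})$. Finally, $\xi=\beta^\circ(\phi)$ outside countably many level sets of $\phi$, and on those sets $\xi=f$ by (3.8). ∎

## 4. Proofs of Theorems 1 and 2

Let $W_N$ be the span of the first $N$ members of a $C^1$-dense sequence in $\mathcal W$. Set
$$h=1/N,\qquad \delta_h=\max\{\delta,\sqrt h\}.$$
Choose $\phi_{0,h}\in K_1$ such that $\phi_{0,h}\to\phi_0$ in $H^1$ and $\Phi_{\delta_h}(\phi_{0,h})\to\Phi_\delta(\phi_0)$. For $\delta>0$ take $\phi_0$ itself; for $\delta=0$ approximate $\phi_0$ sufficiently slowly. For small $h$, the means of $\phi_{0,h}$ lie in a fixed compact subset of $\operatorname{int}I$.

### Step 1. One time step

Let $u^-\in L^2_\sigma$ and $\phi^-\in K_1$ be given, with $\overline{\phi^-}\in\operatorname{int}I$. We seek $u\in W_N$, $\phi\in K_1$ and $\boldsymbol\mu\in H^1(\Omega)\times L^2(\Gamma)$ such that

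$$
\begin{aligned}
&(\phi-\phi^-+hu\cdot\nabla\phi^-,z)+h(m(\phi^-)\nabla\mu,\nabla z)=0\qquad\text{for all }z\in H^1,\\
&\psi-\psi^-+hu\cdot\nabla_\Gamma\psi^-=-h\ell(\psi^-)L,\\
&\mathbf f:=\boldsymbol\mu-\big(P'(\phi^-)+\kappa(\phi-\phi^-),\ G'(\psi^-)+\kappa(\psi-\psi^-)\big)\in A_{\delta_h}\phi,
\end{aligned}\tag{4.1}
$$

and, for all $w\in W_N$,

$$\mathcal R(u)[w]:=\tfrac1h(\rho u-\rho^-u^-,w)-(u,(M\cdot\nabla)w)+a_{\phi^-}(u,w)-\langle\boldsymbol\mu,w\cdot\nabla\phi^-\rangle=0.\tag{4.2}$$

Here $\rho^-=\rho(\phi^-)$ and $M=\rho^-u-\alpha m(\phi^-)\nabla\mu$.

We first solve (4.1) for fixed $u\in W_N$. Let $\mathcal Ny$ be the mean-zero weak solution of $-\operatorname{div}(m(\phi^-)\nabla\mathcal Ny)=y-\bar y$ with Neumann condition. Put
$$Y(z)=z-\phi^-+hu\cdot\nabla\phi^-,\qquad Y_\Gamma(z)=z-\psi^-+hu\cdot\nabla_\Gamma\psi^-.$$
Let $\phi$ minimize, over $z\in K_1$ with $\bar z=\overline{\phi^-}$, the functional

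$$
\begin{aligned}
&\Phi_{\delta_h}(z)+\langle(P'(\phi^-),G'(\psi^-)),z\rangle+\tfrac\kappa2\big(\|z-\phi^-\|^2+\|z-\psi^-\|_\Gamma^2\big)\\
&\qquad+\frac1{2h}(Y(z),\mathcal NY(z))+\frac1{2h}\int_\Gamma\frac{Y_\Gamma(z)^2}{\ell(\psi^-)} .
\end{aligned}
$$

The minimal value, as a function of the prescribed mean, is convex and finite on $I$. It therefore has a subgradient $c_0|\Omega|$ at $\overline{\phi^-}$. Then (4.1) holds with
$$\mu=c_0-h^{-1}\mathcal NY(\phi),\qquad L=-Y_\Gamma(\phi)/(h\ell(\psi^-)).$$

The functional is strongly convex in $V_1$. Up to a constant, $u$ enters it only through a bounded bilinear term. Hence $(\phi,\nabla\mu,L)$ depends continuously on $u$. The constant $c_0$ does not affect $\mathcal R$, because $\int_\Omega w\cdot\nabla\phi^-=0$. Thus $\mathcal R:W_N\to W_N^*$ is continuous.

The first equation in (4.1) gives $(\rho-\rho^-,z)=h(M,\nabla z)$. Taking $z=|u|^2/2$, we find
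$$(\rho u-\rho^-u^-,u)-h(u,(M\cdot\nabla)u)=\tfrac12\int_\Omega\big(\rho|u|^2-\rho^-|u^-|^2+\rho^-|u-u^-|^2\big).$$
Next, test the first two equations in (4.1) with $\mu$ and $L$, and take $z=\phi^-$ in (2.2). Using Taylor's formula for $P$ and $G$, we get
$$-hb_{\phi^-}(\boldsymbol\mu,\boldsymbol\mu)-h\langle\boldsymbol\mu,u\cdot\nabla\phi^-\rangle\ge\mathcal F_{\delta_h}(\phi)-\mathcal F_{\delta_h}(\phi^-)+\tfrac12\mathcal D_{\delta_h}(\phi-\phi^-,\phi-\phi^-).$$
Together these give

$$
\begin{aligned}
h\mathcal R(u)[u]\ge{}&E_{\delta_h}(u,\phi)-E_{\delta_h}(u^-,\phi^-)+\tfrac12\mathcal D_{\delta_h}(\phi-\phi^-,\phi-\phi^-)\\
&+h\,a_{\phi^-}(u,u)+h\,b_{\phi^-}(\boldsymbol\mu,\boldsymbol\mu).
\end{aligned}\tag{4.3}
$$

By (2.1), the right side is positive when $\|u\|$ is large. Brouwer's theorem gives a zero of $\mathcal R$. At this zero, (4.3) is a discrete energy inequality.

### Step 2. Uniform bounds

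Iterate Step 1, starting from $(u_0,\phi_{0,h})$. Let $u_h,\phi_h,\phi_h^-,\boldsymbol\mu_h$ and $\mathbf f_h=(f_h,g_h)$ be the piecewise constant interpolants, and let $\hat\phi_h$ be the piecewise linear one. Fix $T$ and write $L^pX=L^p(0,T;X)$. Subsequences are chosen diagonally in $T$.

By (4.3), (2.1) and Korn's inequality, the following are bounded:

* $u_h$ in $L^\infty L^2\cap L^2H^1$;
* $\phi_h$ and $\phi_h^-$ in $L^\infty H^1$, and $\Phi_{\delta_h}(\phi_h)$ in $L^\infty(0,T)$;
* $\nabla\mu_h$ and $\nabla f_h$ in $L^2L^2$, and $L_h$ and $g_h$ in $L^2L^2(\Gamma)$.

Since the mean is conserved, summing (4.3) also gives
$$\|\phi_h-\phi_h^-\|_{L^2V_1}^2\le Ch/\delta_h\le C\sqrt h.\tag{4.4}$$

In (2.2), take the constants $z=\overline{\phi_h}\pm\varepsilon\in I$, with $\varepsilon>0$ fixed. Since
$$(f_h,z-\phi_h)=\pm\varepsilon|\Omega|\overline{f_h}-(f_h-\overline{f_h},\phi_h),$$
we obtain $|\overline{f_h}|\le C(1+\|\nabla f_h\|+\|g_h\|_\Gamma)$. Thus $f_h$ and $\mu_h$ are bounded in $L^2H^1$. Lemma 4 now gives the key estimate
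$$\|\psi_h\|_{L^2H^1(\Gamma)}\le C.\tag{4.5}$$

By (4.1), $\partial_t\hat\phi_h$ is bounded in $L^2(H^1)^*$. Extract weak limits $u,\phi,\boldsymbol\mu$ in all these spaces. The Aubin–Lions–Simon lemma gives $\hat\phi_h\to\phi$ in $C([0,T];H^{3/4})$, so $\phi(0)=\phi_0$.

By (4.4) and (4.5), both $\phi_h$ and $\phi_h^-$ converge to $\phi$ weakly in $L^2V_1$. They and their traces also converge strongly in $L^2$ and, along a subsequence, almost everywhere. Therefore
$$\boldsymbol\mu_h-\mathbf f_h\to(P'(\phi),G'(\psi))\quad\text{strongly in }L^2\big(L^2(\Omega)\times L^2(\Gamma)\big).\tag{4.6}$$

### Step 3. Strong convergence of the gradients

We have $\phi(t)\in K_1$ for a.e. $t$, even when $\delta=0$. We may therefore take $z=\phi(t)$ in the inequality (2.2) for $\phi_h$:
$$\mathcal D_{\delta_h}(\phi_h-\phi,\phi_h-\phi)+\int_\Omega\big(B(\phi_h)-B(\phi)\big)\le\langle\mathbf f_h,\phi_h-\phi\rangle-\mathcal D_{\delta_h}(\phi,\phi_h-\phi).$$
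By Step 2, the time integral of the right side tends to zero. Applying Fatou's lemma to the $B$ term, we conclude that
$$\phi_h\to\phi\ \text{ in }L^2H^1,\qquad \sqrt{\delta_h}\,\nabla_\Gamma\psi_h\to\sqrt\delta\,\nabla_\Gamma\psi\ \text{ in }L^2L^2(\Gamma).\tag{4.7}$$

Now fix $z\in K_1$. Multiply (2.2) by a bounded nonnegative function of time, integrate, and pass to the limit. Letting $z$ range over a countable subset of $K_1$ that is dense in $K_\delta$ proves (W4).

### Step 4. The Young stress

Fix $w\in\mathcal W$ and write
$$\langle\boldsymbol\mu_h,w\cdot\nabla\phi_h^-\rangle=\langle\mathbf f_h,w\cdot\nabla\phi_h\rangle+\langle\boldsymbol\mu_h-\mathbf f_h,w\cdot\nabla\phi_h\rangle+\langle\boldsymbol\mu_h,w\cdot\nabla(\phi_h^--\phi_h)\rangle .$$
The last term tends to zero in $L^1(0,T)$ by (4.4). By (4.6), the middle term is a product of a strongly and a weakly convergent sequence.

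By (3.2) and (4.7), the first term converges in $L^1(0,T)$ to the right side of (3.2) evaluated at $\phi$. Since (W4) holds, Lemma 4 also applies to the limit. It identifies this expression as $\langle\boldsymbol\mu-(P'(\phi),G'(\psi)),w\cdot\nabla\phi\rangle$. Hence
$$\langle\boldsymbol\mu_h,w\cdot\nabla\phi_h^-\rangle\rightharpoonup\langle\boldsymbol\mu,w\cdot\nabla\phi\rangle\quad\text{in }L^1(0,T).\tag{4.8}$$

### Step 5. The velocity and the remaining equations

For $w\in\bigcup_NW_N$, equation (4.2) and Step 2 bound $(\rho_hu_h,w)$ in $BV(0,T)$. Since $\rho_h\to\rho$ boundedly and almost everywhere, it follows that
$$(\rho_hu_h,w)\to(\rho u,w)\quad\text{in }L^2(0,T).$$

Let $\Pi_k$ be the $L^2$-orthogonal projection onto $W_k$. For fixed $k$ we then have $\int_0^T(\rho_hu_h,\Pi_ku_h)\to\int_0^T(\rho u,\Pi_ku)$. By compactness of the embedding $H^1\subset L^2$, there are $\varepsilon_k\to0$ such that
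$$\|v-\Pi_kv\|\le\varepsilon_k\|v\|_{H^1}\qquad\text{for }v\in H^1\cap L^2_\sigma.$$
Hence $\iint\rho_h|u_h|^2\to\iint\rho|u|^2$, and so $u_h\to u$ in $L^2L^2$. The trace inequality gives $u_h\to u$ in $L^2L^2(\Gamma)$ as well.

Apart from the term treated in (4.8), every nonlinear term in (4.2) and in the first two equations of (4.1) is now a product of a strongly and a weakly convergent sequence in $L^2$. Summing in time and passing to the limit gives (W2), (W3), and (W1) for $w\in\bigcup_NW_N$. Density in $C^1$ gives (W1) for all $w\in\mathcal W$.

By (4.7), along a subsequence $E_{\delta_h}(u_h,\phi_h)\to E_\delta(u,\phi)$ for a.e. $t$. The initial energies also converge. Summing (4.3) and using weak lower semicontinuity of the dissipation gives (W5). This proves existence.

### Step 6. Properties (a)–(c)

Consider any weak solution with $\delta=0$. In case (Q), (2.3) is the Euler–Lagrange equation of (W4), with $\xi=\phi^3\in L^\infty L^2$ and $\eta=0$.

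In case (S), apply Lemma 5 at a.e. time, with $g=L-G'(\psi)$. The function $\psi$ belongs to $W^{1,1}((0,T)\times\Gamma)$. Hence $\partial_t\psi$ and $\nabla_\Gamma\psi$ vanish a.e. on $\{\psi=\pm1\}$. By (W3), $L=0$ there, so $g=-G'(\pm1)$. This proves (a) and (b).

Under the hypothesis of (c), we have $\xi\in L^2L^2$, and so $\Delta\phi\in L^2L^2$. The standard Dirichlet estimate
$$\|\phi\|_{H^{3/2}}\le C\big(\|\Delta\phi\|+\|\psi\|_{H^1(\Gamma)}\big)$$
completes the proof of Theorem 1. ∎

### Proof of Theorem 2

Apply Steps 2–5 to the given solutions, with $\delta_h$ replaced by $\delta_j$ and $\phi_h=\phi_h^-=\hat\phi_h:=\phi_j$. Condition (W5) supplies the energy bounds, and (W2) conserves the mean. The left side of (4.4) is zero. Conditions (W1)–(W4) take the place of (4.1)–(4.2). These are the only properties used in those steps, and the constant in (3.1) is independent of $\delta_j$. ∎

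## 5. Proof of Theorem 3

Put
$$v=u-\tilde u,\qquad e=\phi-\tilde\phi,\qquad \mathbf q=\boldsymbol\mu-\tilde{\boldsymbol\mu}.$$
Then $\bar e=0$. Write $a,b$ for $a_\phi,b_\phi$, and $\tilde a,\tilde b$ for $a_{\tilde\phi},b_{\tilde\phi}$. Let $F(s|r)=F(s)-F(r)-F'(r)(s-r)$, and define $G(s|r)$ likewise. The relative energy is
$$\mathcal E=\tfrac12\int_\Omega\rho|v|^2+\tfrac12\|\nabla e\|^2+\int_\Omega F(\phi|\tilde\phi)+\int_\Gamma G(\psi|\tilde\psi).$$

The values of $\tilde\phi$ stay in a compact subset of $\operatorname{int}I$, and $e$ is bounded in $H^1$. By convexity of $B$ and Taylor's formula, the quantity
$$\mathcal H=\mathcal E+\kappa\big(\|e\|^2+\|e\|_\Gamma^2\big)$$
is therefore comparable to $\|v\|^2+\|e\|_{H^1}^2$.

Let
$$k(t)=1+\|\tilde u\|_{H^3}^2+\|\partial_t\tilde u\|_{H^1}^2+\|\partial_t\tilde\phi\|_{H^2}^2+\|\nabla_\Gamma\psi\|_\Gamma^2 ,$$
so that $k\in L^1(0,T)$. Call a term *controlled* if, for every $\varepsilon>0$, its absolute value is at most
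$$\varepsilon\big(a(v,v)+b(\mathbf q,\mathbf q)\big)+C_\varepsilon k\mathcal H.$$
We use Korn's inequality $\|v\|_{H^1}^2\le C(a(v,v)+\|v\|^2)$ throughout. We also use that $\tilde u,\nabla\tilde\phi,\tilde\mu,\nabla\tilde\mu$ and $\tilde L$ are bounded.

### Step 1. The Taylor remainder

Define $\mathbf r=(r,r_\Gamma)$ by
$$r=\xi+P'(\phi)-F'(\tilde\phi)-F''(\tilde\phi)e,\qquad r_\Gamma=\eta+G'(\psi)-G'(\tilde\psi)-G''(\tilde\psi)e .$$
For the test functions allowed in (2.3),
$$\langle\mathbf q-\mathbf r,z\rangle=(\nabla e,\nabla z)+(F''(\tilde\phi)e,z)+(G''(\tilde\psi)e,z)_\Gamma.\tag{5.1}$$

Both $(\xi-B'(\tilde\phi))e$ and $\eta e$ are nonnegative. Set $\varepsilon_0=1$ in case (Q). Use Taylor's formula where $|e|\le\varepsilon_0/2$, and the bound $1\le2|e|/\varepsilon_0$ elsewhere. This gives
$$|r|\le Ce^2+C(\xi-B'(\tilde\phi))e,\qquad |r_\Gamma|\le Ce^2+C\eta e .$$
Taking $z=e$ in (5.1), we find
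$$\int_\Omega(\xi-B'(\tilde\phi))e+\int_\Gamma\eta e\le\langle\mathbf q,e\rangle+C\mathcal H.$$
Since $\bar e=0$, Poincaré's inequality now yields
$$\|r\|_{L^1(\Omega)}+\|r_\Gamma\|_{L^1(\Gamma)}\le C\mathcal H+C\,b(\mathbf q,\mathbf q)^{1/2}\mathcal H^{1/2}.\tag{5.2}$$

### Step 2. The relative energy inequality

Write $\mathcal E=E_0(u,\phi)+X_1+X_2$, where
$$X_1=-(\rho u,\tilde u)+\tfrac12\int_\Omega\rho|\tilde u|^2,\qquad X_2=-\mathcal F_0(\tilde\phi)-\langle\tilde{\boldsymbol\mu},e\rangle .$$
By (3.2), for $w\in\mathcal W$,
$$\langle\boldsymbol\mu,w\cdot\nabla\phi\rangle=\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla w+\int_\Gamma w\cdot\nabla_\Gamma G(\psi).\tag{5.3}$$
The integrand in (W1) therefore defines a functional on $\mathcal W$ whose norm lies in $L^2(0,T)$. By mollification in time, we may test (W1) with $\tilde u$.

We also test (W2) with $\alpha|\tilde u|^2/2$, and the strong momentum equation with $v$. The result is
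$$X_1'=R_1+a(u,\tilde u)+\tilde a(\tilde u,v)-\langle\boldsymbol\mu,\tilde u\cdot\nabla\phi\rangle-\langle\tilde{\boldsymbol\mu},v\cdot\nabla\tilde\phi\rangle,$$
where
$$R_1=-\int_\Omega v\cdot\big(\alpha e\,\partial_t\tilde u+((M-\tilde M)\cdot\nabla)\tilde u\big).$$

Next, $\tilde{\boldsymbol\mu}\in H^1(0,T;L^2(\Omega)\times L^2(\Gamma))$ and $\frac d{dt}\mathcal F_0(\tilde\phi)=\langle\tilde{\boldsymbol\mu},\partial_t\tilde\phi\rangle$. Green's formula and (5.1) give
$$\langle\partial_t\tilde{\boldsymbol\mu},e\rangle=\langle\mathbf q-\mathbf r,\partial_t\tilde\phi\rangle.$$
Using (W2) and (W3) for both solutions, we obtain
$$X_2'=\langle\tilde{\boldsymbol\mu},u\cdot\nabla\phi\rangle+b(\boldsymbol\mu,\tilde{\boldsymbol\mu})+\langle\mathbf q,\tilde u\cdot\nabla\tilde\phi\rangle+\tilde b(\tilde{\boldsymbol\mu},\mathbf q)+\langle\mathbf r,\partial_t\tilde\phi\rangle .$$
Adding (W5) gives, for a.e. $t$,

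$$
\begin{aligned}
&\mathcal E(t)+\int_0^t\big[a(v,v)+b(\mathbf q,\mathbf q)\big]\\
&\quad\le\mathcal E(0)+\int_0^t\Big[R_1+R_2+\langle\mathbf r,\partial_t\tilde\phi\rangle+\langle\tilde{\boldsymbol\mu},v\cdot\nabla e\rangle-\langle\mathbf q,\tilde u\cdot\nabla e\rangle\Big],
\end{aligned}\tag{5.4}
$$

where $R_2=(\tilde a-a)(\tilde u,v)+(\tilde b-b)(\tilde{\boldsymbol\mu},\mathbf q)$.

The first four terms in the last integral are controlled, for the following reasons.

* For $R_1$, use $|M-\tilde M|\le C(|v|+|e|+|\nabla(\mu-\tilde\mu)|)$ and $H^1\subset L^4$.
* For $R_2$, use the Lipschitz continuity of the coefficients.
* For $\langle\mathbf r,\partial_t\tilde\phi\rangle$, use (5.2) and $H^2\subset C(\overline\Omega)$.
* The bulk part of $\langle\tilde{\boldsymbol\mu},v\cdot\nabla e\rangle$ is at most $C\mathcal H$. For the boundary part, $\tilde L$ is the trace of a function in $L^\infty H^2$, and $H^2$ functions are multipliers of $H^1$. Hence
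$$|(\tilde Lv,\nabla_\Gamma e)_\Gamma|\le C\|\tilde Lv\|_{H^{1/2}(\Gamma)}\|e\|_{H^{1/2}(\Gamma)}\le C\|v\|_{H^1}\|e\|_{H^1}.$$

### Step 3. The critical term

The last term in (5.4) contains $\int_\Gamma(L-\tilde L)\,\tilde u\cdot\nabla_\Gamma e$. Both factors are of the order of the dissipation, so a direct estimate would require $\tilde u$ to be small. We use the stress identity instead.

Let $\zeta=\tilde u\cdot\nabla\tilde\phi\in H^2$, and define the symmetric form $\mathsf s(y,z)=\int_\Omega\nabla y\otimes\nabla z:D\tilde u$. By bilinearity,
$$\langle\mathbf q,\tilde u\cdot\nabla e\rangle=\big[\langle\boldsymbol\mu,\tilde u\cdot\nabla\phi\rangle-\langle\tilde{\boldsymbol\mu},\tilde u\cdot\nabla\tilde\phi\rangle\big]-\langle\tilde{\boldsymbol\mu},\tilde u\cdot\nabla e\rangle-\langle\mathbf q,\zeta\rangle .$$
By (5.3), applied to both solutions, the square bracket equals
$$\mathsf s(\phi,\phi)-\mathsf s(\tilde\phi,\tilde\phi)+\int_\Gamma\tilde u\cdot\nabla_\Gamma\big(G(\psi)-G(\tilde\psi)\big).$$

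For smooth $y$, Green's formula and $\int_\Omega\tilde u\cdot\nabla(\nabla y\cdot\nabla\tilde\phi)=0$ give
$$\langle\tilde{\boldsymbol\mu},\tilde u\cdot\nabla y\rangle=2\mathsf s(y,\tilde\phi)-(\nabla y,\nabla\zeta)+\big\langle(F'(\tilde\phi),G'(\tilde\psi)),\tilde u\cdot\nabla y\big\rangle .$$
Smooth functions are dense in $V_1$, so this also holds for $y=e$.

Finally, evaluate $\langle\mathbf q,\zeta\rangle$ by (5.1). The two terms $(\nabla e,\nabla\zeta)$ cancel. The bulk potential terms combine into $\int_\Omega\tilde u\cdot\nabla(F'(\tilde\phi)e)$, which is zero. We are left with
$$\langle\mathbf q,\tilde u\cdot\nabla e\rangle=\mathsf s(e,e)-\langle\mathbf r,\zeta\rangle-\int_\Gamma G(\psi|\tilde\psi)\operatorname{div}_\Gamma\tilde u .$$
The first and last terms on the right are bounded by $C\|\tilde u\|_{C^1}\mathcal H$. The middle term is controlled by (5.2).

### Step 4. Conclusion

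We have $\partial_te\in L^1L^{4/3}(\Gamma)$ and $e\in L^\infty L^4(\Gamma)$, so the chain rule applies on $\Gamma$. Subtracting (W2) and (W3) for the two solutions gives

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\big(\|e\|^2+\|e\|_\Gamma^2\big)={}&-(v\cdot\nabla\tilde\phi,e)-\big(m(\phi)\nabla\mu-m(\tilde\phi)\nabla\tilde\mu,\nabla e\big)\\
&-\big(\ell(\psi)L-\ell(\tilde\psi)\tilde L,e\big)_\Gamma+\tfrac12\int_\Gamma e^2\operatorname{div}_\Gamma\tilde u-(v\cdot\nabla_\Gamma\psi,e)_\Gamma .
\end{aligned}
$$

The first four terms are controlled by the Cauchy–Schwarz and Young inequalities. By the trace embedding $H^1(\Omega)\to L^4(\Gamma)$, the last is at most $C\|v\|_{H^1}\|\nabla_\Gamma\psi\|_\Gamma\|e\|_{H^1}$, so it is controlled too.

Integrate this identity, multiply by $2\kappa$, and add the result to (5.4). For small $\varepsilon$ we obtain
$$\mathcal H(t)\le\mathcal H(0)+C\int_0^tk\,\mathcal H\qquad\text{for a.e. }t\in(0,T).$$
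Gronwall's lemma proves Theorem 3. ∎

## References

1. H. Abels, D. Depner, H. Garcke, Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities, *J. Math. Fluid Mech.* 15 (2013).
2. H. Abels, H. Garcke, G. Grün, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, *Math. Models Methods Appl. Sci.* 22 (2012), 1150013.
3. H. Abels, H. Garcke, A. Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier–Stokes–Cahn–Hilliard model with unmatched densities, arXiv:2209.10836.
4. X. Chen, X.-P. Wang, X. Xu, Analysis of the Cahn–Hilliard equation with a relaxation boundary condition modeling the contact angle dynamics, *Arch. Ration. Mech. Anal.* 213 (2014).
5. P. Colli, T. Fukao, L. Scarpa, A Cahn–Hilliard system with forward-backward dynamic boundary condition and non-smooth potentials, arXiv preprint, August 2022.
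6. S. Ding, Y. Li, Z. Lin, Y. Yan, Well-posedness of Navier–Stokes/Cahn–Hilliard equations modeling the dynamics of contact line in a channel, arXiv:2312.17520.
7. C. G. Gal, M. Grasselli, A. Miranville, Cahn–Hilliard–Navier–Stokes systems with moving contact lines, *Calc. Var. Partial Differential Equations* 55 (2016).
8. C. G. Gal, M. Grasselli, H. Wu, Global weak solutions to a diffuse interface model for incompressible two-phase flows with moving contact lines and different densities, *Arch. Ration. Mech. Anal.* 234 (2019), 1–56.
9. A. Giorgini, P. Knopf, Two-phase flows with bulk-surface interaction: thermodynamically consistent Navier–Stokes–Cahn–Hilliard models with dynamic boundary conditions, arXiv:2208.09695.
10. D. Jerison, C. Kenig, The Neumann problem on Lipschitz domains, *Bull. Amer. Math. Soc.* 4 (1981), 203–207.
11. Y. Li, Y. Yan, X. Yin, Well-posedness of the Navier–Stokes/Allen–Cahn system with moving contact lines, arXiv:2503.08334.
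12. A. Miranville, S. Zelik, Exponential attractors for the Cahn–Hilliard equation with dynamic boundary conditions, *Math. Methods Appl. Sci.* 28 (2005), 709–735.
13. A. Miranville, S. Zelik, The Cahn–Hilliard equation with singular potentials and dynamic boundary conditions, *Discrete Contin. Dyn. Syst.* 28 (2010), 275–310.
14. T. Qian, X.-P. Wang, P. Sheng, A variational approach to moving contact line hydrodynamics, *J. Fluid Mech.* 564 (2006), 333–360; see also *Phys. Rev. E* 68 (2003), 016306.
15. J. Stange, On a bulk-surface Navier–Stokes–Cahn–Hilliard model: existence of weak solutions and asymptotic limits, arXiv:2608.24647.
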